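\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MG}{\textsc{MG}}
\newcommand{\RG}{\textsc{RG}}
\newcommand{\E}{\mathbf{E}}

\title{A short proof of \(\frac43\)-competitiveness for randomized scheduling
of packets with agreeable deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009 Je\.z showed that a randomized algorithm, \RG, is
\(\frac43\)-competitive against an oblivious adversary for scheduling packets
with agreeable deadlines~\cite{Jez}. His analysis repeatedly reorders the
adversary's schedule and modifies its buffer. We give a shorter proof, in which
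the adversary's schedule stays fixed. It uses one potential: the weight of the
\(k\) heaviest packets that the algorithm currently plans to send, where \(k\) is
the length of the adversary's queue. The proof also yields more. On every input,
agreeable or not, the expected gain of \RG\ is at least \(\frac34\) of the weight
of the best first-in-first-out schedule.
\end{abstract}

\section{Introduction}

In \emph{packet scheduling}, also called \emph{buffer management with bounded
delay}~\cite{Hajek,Kesselman}, a finite sequence of packets arrives at a switch.
Packet \(j\) has a weight \(w_j>0\), an integer release time \(r_j\ge1\), and an
integer deadline \(d_j>r_j\). It may be sent in any step \(t\) with
\(r_j\le t<d_j\). A \emph{schedule} sends at most one packet per step and each
packet at most once. Its \emph{weight}, or \emph{gain}, is the total weight of
the packets sent, and this is to be maximized. An online algorithm learns of a
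packet only at its release time. The deadlines are \emph{agreeable} if
\(r_i<r_j\) implies \(d_i\le d_j\).

\subsection{Competitive Analysis}

An online algorithm is \emph{\(R\)-competitive} if on every input it gains at
least \(1/R\) times the weight of an optimal schedule. We allow no additive
constant. A randomized algorithm is \(R\)-competitive against an
\emph{oblivious adversary} if its expected gain meets this bound on every input
fixed in advance. An \emph{adaptive} adversary, in contrast, may react to the
algorithm's random choices, and builds its own schedule online~\cite{BenDavid}.

\subsection{Previous work}

On general inputs the optimal deterministic ratio is
\(\phi=(1+\sqrt5)/2\)~\cite{Hajek,Vesely}. Randomization gives the ratio
\(\mathrm{e}/(\mathrm{e}-1)\)~\cite{Chin}, and no randomized algorithm beats
\(\frac54\) against an oblivious adversary~\cite{ChinFung}. Both lower bounds
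hold for agreeable deadlines.

For agreeable deadlines, Li, Sethuraman and Stein~\cite{LSS} gave a
\(\phi\)-competitive algorithm \MG. Je\.z~\cite{Jez} simplified it to an
algorithm \(\MG'\), and introduced the \(\frac43\)-competitive randomized version
\RG; see also the joint journal paper~\cite{JLSS}. These analyses keep the
adversary's buffer identical to the algorithm's, and compensate the adversary for
the changes. We know of no other proof of the \(\frac43\) bound. The argument
in~\cite{Jez} chooses a new optimal continuation in each step. It makes that
continuation conform with the algorithm's plan, using alternating paths and
further exchanges, and proves a lemma that allows it to be reordered. It then
examines the combinations of the two players' moves.

\subsection{Our contribution}

We reprove the theorem of~\cite{Jez}, for the same algorithm and with arbitrary
tie-breaking. We fix one optimal schedule that sends packets in order of release,
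and never change it. Our potential depends on this schedule only through the
length of its queue, so it does not matter which packet the adversary sends in a
given step. Conforming schedules, the reordering lemma and the buffer
modifications are no longer needed. Agreeable deadlines are used only to obtain
the fixed schedule, which is why the guarantee extends to all inputs when the
benchmark is first-in-first-out. The bound for \(\MG'\) comes from the same
inequality.

Several ingredients are not ours. The algorithms and the final calculations are
from~\cite{Jez,LSS}. Our two cases in Lemma~\ref{lem:main} correspond to those
of~\cite{Jez}, where the observation that omitting the earliest packet lets the
others wait a step also appears. Lemma~\ref{lem:top} is a standard property of
matroids~\cite{Gale}, which we prove directly. A potential involving a prefix of
the algorithm's queue, of a length determined by the adversary's queue, was used
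by Li~\cite{Li} to analyze a greedy algorithm for bounded buffers, building on
Kimbrel~\cite{Kimbrel}. A potential based on a feasible set of pending packets is
also used in~\cite{Vesely}.

\section{Preliminaries}

We write \(w(X)\) for the total weight of a set or schedule \(X\), and \(X-x+y\)
for \((X\setminus\{x\})\cup\{y\}\). A schedule is \emph{FIFO} if, for any two of
its packets with \(r_i<r_j\), it sends \(i\) before \(j\). Packets released in the
same step may be sent in any order.

\begin{fact}\label{fact:fifo}
If the deadlines are agreeable, some optimal schedule is FIFO.
\end{fact}
\begin{proof}
Let \(s_j\) denote the step in which \(j\) is sent, and take an optimal schedule
that maximizes \(\sum_j r_js_j\). If \(r_i<r_j\) and \(s_j<s_i\), then
\(r_i<r_j\le s_j<s_i<d_i\le d_j\). So \(i\) and \(j\) can trade steps, which
increases the sum, a contradiction.
\end{proof}

A packet \(j\) is \emph{pending} at step \(t\) if \(r_j\le t<d_j\) and the
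algorithm has not sent it before step \(t\). A set \(X\) of pending packets is
\emph{feasible} at \(t\) if all of it can be sent in steps \(t,t+1,\dots\). This
holds if and only if
\begin{equation}\label{eq:feasible}
  |\{j\in X\colon d_j\le\tau\}|\le\tau-t\qquad\text{for all }\tau\ge t .
\end{equation}
Indeed, the packets counted must be sent in steps \(t,\dots,\tau-1\). Conversely,
under~\eqref{eq:feasible} the \(i\)-th packet in any order of nondecreasing
deadlines has deadline at least \(t+i\), so \(X\) can be sent in that order in
steps \(t,\dots,t+|X|-1\).

\begin{definition}
The \emph{plan} \(O_t\) is any maximum-weight set of pending packets that is
feasible at \(t\). (In~\cite{Jez} it is called the oblivious schedule.) If
\(O_t\neq\emptyset\), then \(e\) denotes a packet of \(O_t\) with the earliest
deadline, and \(h\) a heaviest packet of \(O_t\). Ties are broken arbitrarily,
and \(e=h\) is possible.
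\end{definition}

By ``the \(k\) heaviest packets of \(O_t\)'' we mean all of \(O_t\) when
\(|O_t|<k\).

\begin{lemma}\label{lem:top}
If \(X\) is feasible at \(t\) and \(|X|\le k\), then \(w(X)\) is at most the total
weight of the \(k\) heaviest packets of \(O_t\).
\end{lemma}
\begin{proof}
This is clear if \(X\subseteq O_t\). Otherwise both \(X\setminus O_t\) and
\(O_t\setminus X\) are nonempty, the latter by optimality of \(O_t\). Choose
\(x\in X\setminus O_t\) and \(y\in O_t\setminus X\), each with the earliest
deadline in its set. Then \(X-x+y\) satisfies~\eqref{eq:feasible}: for
\(\tau<d_x\) the packets counted all belong to \(O_t\), and for \(\tau\ge d_x\)
the count is no larger than for \(X\). By symmetry \(O_t-y+x\) is feasible too,
so \(w_x\le w_y\) by optimality of \(O_t\). Replace \(X\) by \(X-x+y\), which is
no lighter, and repeat until \(X\subseteq O_t\).
\end{proof}

\section{Algorithms and their analyses}

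\subsection{The Algorithms}

Both algorithms idle if no packet is pending. Otherwise they compute \(O_t\),
send \(e\) with some probability \(p\), and send \(h\) with probability \(1-p\).
They differ in the choice of \(p\):
\begin{itemize}
\item \(\MG'\) takes \(p=1\) if \(\phi w_e\ge w_h\), and \(p=0\) otherwise;
\item \RG\ takes \(p=w_e/w_h\).
\end{itemize}

\subsection{Analysis Idea}

Suppose that a FIFO adversary has \(k\) packets queued. It cannot send any future
arrival during the \(k\) steps that start now, so these steps are free for the
\(k\) heaviest packets of the algorithm's plan. We take their weight as the
potential. Packets that join the adversary's queue fit behind them, and so raise
the potential by at least their own weight. It remains to bound the drop of the
potential caused by a transmission.

For an algorithm of the above form, put
\[
  L_t=\max\{\,w_h,\ w_e+(1-p)w_h\,\},
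\]
where \(e,h,p\) refer to step \(t\). Put \(L_t=0\) if no packet is pending.

\begin{lemma}\label{lem:main}
For every fixed input and every FIFO schedule \(F\) for it,
\(w(F)\le\E\bigl[\sum_t L_t\bigr]\).
\end{lemma}
\begin{proof}
Let \(A_t\) be the set of packets of \(F\) released at step \(t\). The
\emph{queue} of \(F\) at \(t\) consists of the packets released by step \(t\) that
\(F\) sends at step \(t\) or later; let \(k_t\) be its size. Let \(S_t\) consist
of the \(k_t\) heaviest packets of \(O_t\), with ties broken so that \(h\in S_t\)
unless \(S_t\) is empty. The potential is \(w(S_t)\).

Fix \(t\ge0\), and condition on everything preceding the random choice in step
\(t\). Since \(F\) is fixed, this determines \(S_t\). If \(S_t\) is empty, put
\(S'=\emptyset\). Otherwise let \(f\in\{e,h\}\) be the packet that the algorithm
sends, and put
\[
  S'=\begin{cases}
       S_t\setminus\{e,f\} & \text{if } e\in S_t,\\
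       S_t\setminus\{h\}   & \text{if } e\notin S_t.
     \end{cases}
\]
The expected weight removed is at most \(w_e+(1-p)w_h\) in the first case, and is
\(w_h\) in the second. Hence always
\begin{equation}\label{eq:loss}
  \E[w(S_t)-w(S')]\le L_t .
\end{equation}
Note that \(S'\) contains neither \(e\) nor \(f\), and that
\(|S'|\le m:=\max\{k_t-1,0\}\).

We claim that \(S'\cup A_{t+1}\) is feasible at \(t+1\). The packets of \(S'\) can
be sent in steps \(t+1,\dots,t+m\): if there are any, list the feasible set
\(S'\cup\{e\}\subseteq O_t\) by deadlines, with \(e\) in step \(t\). The packets
of \(A_{t+1}\) can be sent when \(F\) sends them. This is after step \(t+m\),
because they are released at \(t+1\) and \(F\) first sends the \(k_t\) packets in
its queue. This proves the claim.

At most one packet leaves the queue of \(F\) in step \(t\), so
\(|S'\cup A_{t+1}|\le m+|A_{t+1}|\le k_{t+1}\). Lemma~\ref{lem:top}, applied at
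step \(t+1\), now gives \(w(S_{t+1})\ge w(S')+w(A_{t+1})\). Combining this
with~\eqref{eq:loss} and removing the conditioning, we get
\[
  w(A_{t+1})\le\E[w(S_{t+1})]-\E[w(S_t)]+\E[L_t].
\]
Sum over \(t=0,\dots,T-1\), where \(T\) is the largest deadline. The left sides
add up to \(w(F)\), and the potential terms cancel because \(S_0=S_T=\emptyset\).
\end{proof}

\subsection{Analysis of the Deterministic Algorithm}

This result is not needed for the randomized bound.

\begin{theorem}[Je\.z~\cite{Jez}]
\(\MG'\) is \(\phi\)-competitive on inputs with agreeable deadlines.
\end{theorem}
\begin{proof}
If \(p=1\), the algorithm gains \(w_e\), and \(L_t=w_h\le\phi w_e\). If \(p=0\),
it gains \(w_h\), and \(L_t=w_e+w_h<(1/\phi+1)w_h=\phi w_h\). Apply
Lemma~\ref{lem:main} to the optimal schedule from Fact~\ref{fact:fifo}.
\end{proof}

\subsection{Analysis of the Randomized Algorithm}

The second statement below is the main theorem of~\cite{Jez}.

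\begin{theorem}\label{thm:main}
On every fixed input, the expected gain of \RG\ is at least \(\frac34w(F)\) for
every FIFO schedule \(F\). In particular, \RG\ is \(\frac43\)-competitive against
an oblivious adversary on inputs with agreeable deadlines.
\end{theorem}
\begin{proof}
Consider a step \(t\) in which some packet is pending. As \(w_e=pw_h\), we have
\(L_t=w_h\). Given the past, the expected gain in this step is
\[
  pw_e+(1-p)w_h=\Bigl(\tfrac34+\bigl(p-\tfrac12\bigr)^2\Bigr)w_h\ge\tfrac34L_t .
\]
In all other steps the gain and \(L_t\) are both zero. Summing over \(t\) and
using Lemma~\ref{lem:main} proves the first statement. The second follows by
Fact~\ref{fact:fifo}.
\end{proof}

\section{Conclusion and Open Problems}

The guarantees of \RG\ and \(\MG'\) both follow from one potential, which compares
the algorithm with a fixed FIFO schedule. The oblivious adversary is needed so
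that \(k_t\), and with it the event \(e\in S_t\), is determined before the random
choice of step \(t\). An adaptive adversary can decide later which of its packets
it will eventually send, so the proof does not cover that model.

We have not improved the ratio. As far as we know, the optimal randomized ratio
for agreeable deadlines against an oblivious adversary is still only known to lie
in \(\bigl[\frac54,\frac43\bigr]\). One may also ask for the optimal ratio against
FIFO schedules on arbitrary inputs. By Theorem~\ref{thm:main},
Fact~\ref{fact:fifo} and the lower bound of~\cite{ChinFung}, it lies in the same
interval.

\end{document}
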